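\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\sz}{\mathsf z}
\newcommand{\spp}{\mathsf p}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Tracy--Widom law with relative error for the strict-weak polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the strict-weak polymer with arbitrary shape parameter and in an arbitrary direction. The density of the scaled free energy is shown to be asymptotic to the GUE Tracy--Widom density for $-o(n^{1/6})\le x\le o(n^{4/15})$, and both exponents are optimal. We also find the exact asymptotics of the lower tail from the Tracy--Widom window through the whole large deviation regime, with an explicit rate function at speed $n^2$. The proof combines log-concavity with a steepest descent analysis of a difference equation.
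\end{abstract}

\maketitle

\section{Introduction and results}

In this paper we determine how far into its tails the free energy of the strict-weak polymer follows the GUE Tracy--Widom law, and what replaces that law further out. The model was introduced by Corwin, Sepp\"al\"ainen and Shen \cite{CSS}. Their main theorem is convergence in distribution to the Tracy--Widom law when the ratio $\kappa$ of time to space is large. O'Connell and Ortmann \cite{OO} proved the same limit when the shape parameter $k$ is small. We allow all $k>0$ and $\kappa>1$, and we obtain asymptotics with \emph{relative} error tending to zero.

Precise tail results are known for determinantal models; see \cite{BDMMZ,BCMS} for last passage percolation and \cite{EKS} for the upper tail of random matrices. At positive temperature, Barraquand, Corwin and Dimitrov \cite{BCD} removed the parameter restrictions from the Tracy--Widom limit of the log-gamma polymer. Landon and Sosoe \cite{LS} found the tail exponents of the O'Connell--Yor polymer. Lower tail rate functions were obtained for the KPZ equation by Tsai \cite{Tsai} and for $q$-deformed polynuclear growth by Das, Liao and Mucciconi \cite{DLM}. Claeys and Mauersberger \cite{CM} proposed one for the log-gamma polymer.

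\begin{defn}
Give each diagonal edge $(i,j)\to(i+1,j+1)$ weight $1$, and each horizontal edge $(i,j)\to(i+1,j)$ an independent Gamma weight with shape $k$ and scale $\theta$. The partition function $Z=Z(t,n)$ is the sum, over paths from $(0,1)$ to $(t,n)$, of the product of the weights along the path.
\end{defn}

The scale only multiplies $Z$ by $\theta^{t-n+1}$, so we take $\theta=1$. Throughout, $k>0$ is fixed, $n\to\infty$, and $\kappa=t/n$ converges to a limit in $(1,\infty)$. All functions and constants below are evaluated at $\kappa=t/n$. We write $\Psi$ for the digamma function and $F_2$ for the GUE Tracy--Widom distribution function.

\begin{defn}
Let $H(z)=\kappa\log\Gamma(k+z)-\log\Gamma(z)$, let $\bar t$ be the positive zero of $H''$, and put
\[
f=H'(\bar t),\qquad g=H'''(\bar t),\qquad \sigma=(g/2)^{1/3},\qquad \chi_n=\frac{\log Z-nf}{\sigma n^{1/3}} .
\]
\end{defn}

The zero exists, is unique, and has $g>0$. Indeed,
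\begin{equation}\label{Hpp}
H''(z)=\int_0^\infty e^{-zr}\,\frac{r(\kappa e^{-kr}-1)}{1-e^{-r}}\,dr ,
\end{equation}
so $\kappa^{z/k}H''(z)$ has positive derivative. It is negative near $0$ and positive for large $z$.

\begin{thm}\label{main}
Let $\varphi_n$ be the density of $\chi_n$ and let $\epsilon_n\downarrow0$. Uniformly for $-\epsilon_nn^{1/6}\le x\le\epsilon_nn^{4/15}$,
\[
\frac{\varphi_n(x)}{F_2'(x)}\to1,\qquad \frac{\PP(\chi_n\le x)}{F_2(x)}\to1,\qquad \frac{\PP(\chi_n>x)}{1-F_2(x)}\to1 .
\]
Both exponents are optimal for all $k$ and $\kappa$. For every small $K>0$, the first two ratios have a limit other than $1$ at $x=-Kn^{1/6}$, and so do the first and third at $x=Kn^{4/15}$.
\end{thm}

For fixed $x$ the second limit is the theorem of \cite{CSS}, without the assumption $\kappa>\kappa^*$. The first limit gives convergence in total variation. To describe the tails outside this range we need two rate functions.

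\begin{defn}\label{rates}
For $c>0$ put $q=\sqrt{c^2+c/\pi}$, and let $\wp(X)$ be the real solution of $\wp+\pi^{-1}\arctan(\wp/c)=X$. For $\alpha\in\mathbb R$ put $r_j=\wp(\alpha+j+\frac12)$ and $r_j'=\wp(\alpha+k+j+\frac12)$, and define
\begin{align*}
N(\alpha,c)&=\sum_{j\ge0}\Big(\frac{\kappa c}{r_j'^2+q^2}-\frac{c}{r_j^2+q^2}\Big),\\
\xi(\alpha,c)&=(\kappa-1)\Psi(1)+\sum_{j\ge0}\Big(\frac{\kappa-1}{j+1}-\frac{\kappa r_j'}{r_j'^2+q^2}+\frac{r_j}{r_j^2+q^2}\Big).
\end{align*}
By Lemma \ref{arc}, each $\xi<f$ equals $\xi(\alpha,c)$ for exactly one pair with $N(\alpha,c)=0$. Write $c=c(\xi)$. For $\xi>f$ let $z_-(\xi)<z_+(\xi)$ be the positive solutions of $H'(z)=\xi$. Set
\[
\Phi(\xi)=\frac1\pi\int_\xi^f(y-\xi)\,c(y)\,dy\quad(\xi\le f),\qquad I(\xi)=\int_f^\xi\big(z_+(y)-z_-(y)\big)\,dy\quad(\xi\ge f).
\]
\end{defn}

\begin{thm}\label{tails}
Let $n\xi=nf+\sigma n^{1/3}x$, where $x$ depends on $n$.

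\textup{(a)} Suppose that $x\to-\infty$ and that $\xi$ is bounded below. With $\ell=-n\Phi'(\xi)$,
\[
\PP(\log Z\le n\xi)\sim\frac{\tau}{|x|^{1/8}\,\Gamma(1+\ell)}\exp\Big(-n^2\Phi(\xi)-\tfrac12\Phi''(\xi)\log^2(1+\ell)+B(\xi)\Big).
\]
Here $\tau=2^{1/24}e^{\zeta'(-1)}$, and $B$ is the continuous function \eqref{defB}, which vanishes at $f$. The density of $\log Z$ at $n\xi$ is asymptotic to $\ell$ times this probability.

\textup{(b)} Suppose that $x\to+\infty$ and $x=o(n^{2/3})$. Then
\[
\PP(\log Z>n\xi)\sim\frac{e^{-nI(\xi)}}{16\pi x^{3/2}},
\]
and the density of $\log Z$ at $n\xi$ is asymptotic to $I'(\xi)$ times this probability.
\end{thm}

In particular, $\log\PP(\log Z\le n\xi)\sim-n^2\Phi(\xi)$ for every fixed $\xi<f$, and $\log\PP(\chi_n\le-x)\sim-x^3/12$ whenever $1\ll x\ll n^{2/3}$. We do not treat upper deviations of order $n$, and we give $B$ as an integral rather than in closed form.

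We start from the $n$-fold integral of \cite{OO} for the Laplace transform of $Z$. Its weight is complex, and we analyze it by the steepest descent method of Deift and Zhou \cite{DZ}. The conformal map that we use is the one found by Claeys and Wang \cite{CW} for a biorthogonal ensemble with a positive weight. The main difficulty is that the contours interact with all their integer translates. We resolve it by taking as contour the path traced by the branch point as $\xi$ varies. Differentiating an equilibrium problem in a parameter is an idea of Buyarov and Rakhmanov \cite{BR}. Log-concavity then converts the Laplace transform into the density. For log-concavity at zero temperature see \cite{BK}.

\subsection{Outline}
Section \ref{s2} collects the exact statements. Sections \ref{s3} and \ref{s4} construct the spectral curve and the contours. Sections \ref{s5} and \ref{s6} give the asymptotics of the Laplace transform, and Section \ref{s7} proves the two theorems.

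\section{Log-concavity and a difference equation}\label{s2}

Let $Q(s)=\mathbb E\exp(-e^{-s}Z)$. This is the distribution function of $\log Z+\mathcal G$, where $\mathcal G$ is an independent standard Gumbel variable. Let $\varphi$ be the density of $\log Z$.

\begin{lem}\label{lc}
The functions $\varphi$ and $Q'$ are log-concave.
\end{lem}

\begin{proof}
Let $(x_{ij})$ be the image under geometric RSK of a $t\times n$ matrix of independent inverse Gamma$(k)$ variables. By \cite[Section 2]{OO}, $Z$ has the law of $1/x_{t-n+1,1}$. By \cite[Section 3]{OSZ}, the array $(\log x_{ij})$ has density proportional to
\[
\prod_{r=0}^{n-1}x_{t-r,n-r}^{-k}\;\exp\Big(-\frac1{x_{11}}-\sum_{i,j}\frac{x_{i-1,j}+x_{i,j-1}}{x_{ij}}\Big),\qquad x_{0j}=x_{i0}=0 .
\]
This is a log-concave function of $(\log x_{ij})$. Marginals and convolutions preserve log-concavity \cite{Pre}, and the Gumbel density is log-concave.
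\end{proof}

We also quote from \cite[Section 2]{OO} that, up to a factor independent of $s$,
\begin{equation}\label{nfold}
Q(s)=\int\prod_{i<j}(z_i-z_j)\sin\pi(z_i-z_j)\prod_{j=1}^ne^{-sz_j}\Gamma(-z_j)^n\Gamma(k+z_j)^t\,dz_j ,
\end{equation}
where the contours are a vertical line in $-k<\Re z<0$. Put $W(z)=e^{-sz}\Gamma(k+z)^t/\Gamma(z)^n$ and assume $t-n\ge3$.

\begin{prop}\label{diffeq}
There is a polynomial in $1/z$ of degree at most $n$,
\[
\rho(z)=1+\frac{Q'(s)}{Q(s)}\,\frac1z+\cdots,
\]
with the following property. Put $\psi=\rho W$ and
\begin{equation}\label{defC}
\cC(z)=\frac1{2i}\int_{\Re w=r}\frac{\psi(w)\,dw}{\sin\pi(z-w)},\qquad r>-k,\quad r<\Re z<r+1 .
\end{equation}
Then $\cC$ extends meromorphically to the plane, $\cC/W$ is entire, and
\begin{equation}\label{rec}
\cC(z)+\cC(z+1)=\psi(z).
\end{equation}
Moreover $\cC(z)=O(e^{-\pi|\Im z|})$ as $|\Im z|\to\infty$ in vertical strips.
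\end{prop}

\begin{proof}
The integrand of \eqref{nfold} is a product of the weights $W(z_j)/(z_j\sin\pi z_j)^n$ and two Vandermonde determinants. The second has entries $e^{i\pi lz_j}$, with $l=1-n,3-n,\dots,n-1$. Since $Q>0$, we may define $\rho(z)$ as the average of $\prod_j(1-z_j/z)$ under the normalized complex measure. Its coefficient of $1/z$ is $Q'/Q$. Absorbing the product into the first determinant and antisymmetrizing gives
\begin{equation}\label{orth}
\int\psi(w)\,\frac{e^{i\pi lw}}{\sin^n\pi w}\,dw=0
\end{equation}
for each of these $l$.

The function $\psi$ is analytic in $\Re w>-k$. On vertical lines it decays like $e^{-\pi(t-n)|\Im w|/2}$, up to a power. The residue theorem therefore gives \eqref{rec}, which provides the continuation, and the decay of $\cC$ follows from \eqref{defC}.

For $j<n$, the $j$th derivative of $1/\sin\pi w$ is a combination of the functions multiplying $\psi$ in \eqref{orth}. So $\cC$ vanishes to order $n$ at $0$, and $A=\cC/W$ is analytic in $\Re z>-\min(k,1)$. Equation \eqref{rec} reads $z^nA(z)+e^{-s}(z+k)^tA(z+1)=z^n\rho(z)$. Hence $A$ is entire.
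\end{proof}

\section{The spectral curve}\label{s3}

For $\alpha\in\mathbb R$ and $c>0$ let
\[
\sz(p)=\alpha+\tfrac12+p+\frac1\pi\arctan\frac pc,\qquad \sz'(p)=\frac{p^2+q^2}{p^2+c^2},
\]
on the plane cut along $\pm i[c,\infty)$. For $r>c$, the two sides of the cut at $ir$ are mapped to $\alpha+ih(r)$ and $\alpha+1+ih(r)$, where
\[
h(r)=r+\frac1{2\pi}\log\frac{r+c}{r-c}.
\]
The minimum of $h$ is $b=h(q)$, and $db/dc=q/c$. Put $a=\alpha+ib$.

By the argument principle, $\sz$ maps conformally onto the plane with four vertical \emph{slits}, going up from $a$ and $a+1$ and down from their conjugates. Let $\spp$ be the inverse map. We call $\alpha<\Re z<\alpha+1$ \emph{the strip}. For $h>b$, the solutions $r_+>q>r_-$ of $h(r)=h$ give the \emph{outer} and \emph{inner} sides of the slits. Since $|\Re\arctan|<\pi/2$,
\begin{equation}\label{order}
\Re\spp(z+j)>\Re\spp(z),\qquad j=1,2,\dots
\end{equation}
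The function $\lambda(p)=\alpha+p-\pi^{-1}\arctan(c/p)$ is analytic off $[-ic,ic]$. It equals $\sz(p)$ for $\Re p<0$ and $\sz(p)-1$ for $\Re p>0$.

With the notation of Definition \ref{rates}, let
\[
Y(p)=(\kappa-1)\Psi(1)-\xi+\sum_{j\ge0}\Big(\frac{\kappa-1}{j+1}-\frac{\kappa}{\sz'(r_j')(p+r_j')}+\frac1{\sz'(r_j)(p+r_j)}\Big).
\]
Then $Y(\pm ic)=\pm iN$, and $Y\circ\spp$ has the same principal parts as $H'$. For large $p$, the $j$th terms of $Y(p)$ and of the series for $H'(\lambda(p))$ differ by $O((j+1)^{-2}/|p|)$. Hence
\[
Y(p)=H'(\lambda)-\xi+\frac N{\pi\lambda}+O(\lambda^{-2}),
\]
where the coefficient of $1/\lambda$ comes from the residues $N/2\pi$ of $Y\,d\sz$ at $\pm ic$.

Let $\Xi=\int Y\,d\sz$ and $u=\Re\Xi$. All residues are real, so $u$ is single valued. We write $u(z)$ for $u(\spp(z))$. When $N=0$ we normalize $\Xi$ by
\begin{equation}\label{norm}
\Xi(p)=H(\lambda)-\xi\lambda+m_1/\lambda+O(\lambda^{-2}).
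\end{equation}

\begin{lem}\label{flow}
Under a variation of $(\alpha,c)$ with $z$ fixed and $p=\spp(z)$,
\begin{equation}\label{dXi}
d\,\Xi=-p\,d\xi+\frac1{2\pi}\log(p^2+c^2)\,dN+\text{\rm a term independent of }z .
\end{equation}
Moreover $Y'(iq)\,da=d\xi+i(q/c)\,dN$. In particular
\begin{equation}\label{CR}
\xi_\alpha=N_c,\qquad \xi_c=-(q/c)^2N_\alpha,\qquad N_{cc}=-(q/c)^2N_{\alpha\alpha}.
\end{equation}
\end{lem}

\begin{proof}
The $p$-derivative of the left side of \eqref{dXi} is $\sz'\,dY-Y'\,d\sz$, where $dY$ and $d\sz$ are now variations at fixed $p$. It has no real poles, because the principal parts of $Y\circ\spp$ do not vary. At $\pm ic$ it has simple poles with residue $dN/2\pi$, and it tends to $-d\xi$ at infinity. So it equals $-d\xi+p\,dN/(\pi(p^2+c^2))$. This proves \eqref{dXi}. Evaluating at $p=iq$ gives the second statement.
\end{proof}

Write $N=\pi\big(\kappa T(\alpha+k)-T(\alpha)\big)$, where
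\[
T(x)=T(x,c)=\frac c\pi\sum_{j\ge0}\frac1{\wp(x+j+\frac12)^2+q^2}.
\]

\begin{lem}\label{Tlem}
One has $T(-x)=1-T(x)$. For $x>0$, $T\sim c\Psi'(x)/\pi$ as $c\to0$ and $T\to\frac12$ as $c\to\infty$. As functions of $x>0$:
\begin{enumerate}
\item[(a)] $T_c$ and $T_{xx}$ are positive;
\item[(b)] $T_c/T$ is strictly increasing and $T_{xx}/T_c$ is strictly decreasing;
\item[(c)] $T_c$ is strictly concave on $(0,b]$ and decreasing on $[b,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
The $j$th term of $T$ is the residue of $c/\big(\pi(p^2+c^2)(\sz(p)-\alpha-x-j-1)\big)$ at its real pole. Deform the contour onto the cuts. The sum over $j$ then telescopes to
\[
T(x)=\frac12-\frac1\pi\int_b^\infty\frac{x}{x^2+h^2}\,L'(h)\,dh,\qquad L(h)=r_+-r_- .
\]
Put $L=0$ on $[0,b]$. For $h>b$, differentiation gives
\[
L'=\frac c\pi\Big(\frac1{r_+^2-q^2}+\frac1{q^2-r_-^2}\Big),\qquad
\mu:=-\partial_cL=\frac1\pi\Big(\frac{r_+}{r_+^2-q^2}+\frac{r_-}{q^2-r_-^2}\Big).
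\]
Both functions are positive and decreasing in $h$, and $L'(\infty)=1$. With $K(x,h)=2xh/(x^2+h^2)^2$, integration by parts gives, for $x>0$,
\begin{gather*}
\pi T=\int_0^\infty K\,(h-L)\,dh,\qquad \pi T_c=\int_b^\infty K\mu\,dh,\\
\pi T_{xx}=K(x,b)+\int_b^\infty\big(K(x,b)-K(x,h)\big)|L''|\,dh .
\end{gather*}
The symmetry of $T$, its limits, and $T_c>0$ follow from these formulas and the series.

The ratio $K(x,h)/K(x,b)$ increases in $x$ when $h>b$ and decreases when $h<b$. So $T_c/K(x,b)$ is strictly increasing and $T_{xx}/K(x,b)$ is strictly decreasing. If $T_{xx}$ vanished somewhere, then $T$ would be concave on a half-line, which is impossible since $T>0$ and $T(\infty)=0$. This proves (a) and the second half of (b).

For $h>b$,
\[
c\mu\ge r_-+\frac{cr_+}{\pi(r_+^2-c^2)}\ge r_-+\frac1{2\pi}\log\frac{r_++c}{r_+-c}=h-L .
\]
The series shows that $T/c$ has negative $c$-derivative, so $\varkappa=T_c(x_0)/T(x_0)<1/c$ for every $x_0>0$. Thus $\mu\mathbf 1_{h>b}-\varkappa(h-L)$ is negative for $h<b$ and positive for $h>b$. Hence $(T_c-\varkappa T)/K(x,b)$ is strictly increasing, which proves the first half of (b).

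Finally, $K$ is strictly concave in $x$ on $(0,h]$, and
\[
\pi T_c=\frac{x}{x^2+b^2}\Big(\mu(\infty)+\int_b^\infty\frac{h^2-b^2}{x^2+h^2}\,|\mu'|\,dh\Big).
\]
These two facts give (c).
\end{proof}

We identify $(\alpha,c)$ with the point $a$ of the upper half-plane.

\begin{lem}\label{arc}
The set $\cA=\{N=0\}$ is a smooth arc from $\bar t$ to $-k$, on which $Y'(iq)\ne0$. Along it $\xi$ decreases from $f$ to $-\infty$. We have $N_\alpha<0$ wherever $\alpha\le-k/2$. Writing $a(\xi)$ for the points of $\cA$, there is $\xi_*\in[-\infty,f)$ with the following properties.
\begin{enumerate}
\item[(a)] The part $\cA^+=\{a(\xi):\xi\ge\xi_*\}$ is a graph over the real axis, and $N>0$ vertically above it.
\item[(b)] For $\xi\le\xi_*$ we have $\alpha<-k$, and both $\alpha$ and $-b$ increase as $\xi$ decreases. Moreover $N_c<0$ on the horizontal ray to the left of $a(\xi)$, and $N<0$ on the vertical segment between $a(\xi)$ and $\cA^+$.
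\end{enumerate}
Near $\xi=f$, both $c$ and $\alpha$ are analytic in $\xi$, and $f-\xi=gc/\pi+O(c^2)$. Finally, $m_1=-\Phi'(\xi)$.
\end{lem}

\begin{proof}
For $\alpha>0$, Lemma \ref{Tlem}(b) shows that $T(\alpha+k)/T(\alpha)$ increases in $c$ from $\Psi'(\alpha+k)/\Psi'(\alpha)$ to $1$. So $N(\alpha,\cdot)$ has a zero exactly when $\alpha<\bar t$. The zero is unique, and $N_c>0$ there. For $-k\le\alpha\le0$ we have $N_c>0$ because $T_c$ is odd. For $-k<\alpha\le0$, $N$ goes from negative to positive values as $c$ grows. Thus $\cA$ is a graph over $[-k/2,\bar t)$.

For $\alpha\le-k/2$ we have $N_\alpha<0$, because $|T_x|$ decreases in $|x|$. Since $N(-\infty,c)>0$, the rest of $\cA$ is a graph over $c$. Along it $\alpha\to-k$ and $T(\alpha+k)\to1/\kappa$ as $c\to0$.

So $\nabla N\ne0$ on $\cA$. By Lemma \ref{flow}, $Y'(iq)\ne0$ and $d\xi\ne0$ along $\cA$. On the second graph, \eqref{CR} gives $d\xi/dc\ge|N_\alpha|/(\pi c)$. By convexity, $|T_x(x)|\ge T(|x|)-T(|x|+1)$, so $|N_\alpha|\ge\pi(\kappa-1)|T_x(\alpha+k)|$ stays away from zero. Hence $\xi\to-\infty$.

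Now let $x=-\alpha-k>0$, so that $N_c=\pi(T_c(x+k)-\kappa T_c(x))$. At a zero of $N_c$, \eqref{CR} and Lemma \ref{Tlem}(b) give $N_{cc}>0$. So $N_c$ can only cross zero upwards as $c$ increases, both on vertical lines and along $\cA$. Let $\xi_*$ be the position of its zero on $\cA$, or $-\infty$ if there is none. By Lemma \ref{Tlem}(c), the ratio $T_c(x+k)/T_c(x)$ can only cross the level $\kappa>1$ downwards as $x$ increases. These facts give (a) and (b).

Near $(\alpha,c)=(\bar t,0)$, the numbers $r_j,r_j'$ are analytic in $(\alpha,c)$. So are $N/c$ and $\xi$, with values $H''(\alpha)$ and $H'(\alpha)$ at $c=0$. The implicit function theorem and \eqref{CR} give the expansion of $\xi$. They also give
\begin{equation}\label{Xi0}
\Xi(p)=H(\bar t+p)-f\cdot(\bar t+p)+O(c)
\end{equation}
along $\cA$, locally uniformly away from the poles. In particular $m_1\to0$. Since $p=\lambda-\alpha+c/(\pi\lambda)+O(\lambda^{-2})$, comparing \eqref{dXi} with \eqref{norm} gives $dm_1/d\xi=-c/\pi$.
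\end{proof}

It follows that $\Phi$ is analytic near $f$, and that
\begin{equation}\label{Phiexp}
\Phi(\xi)=\frac{(f-\xi)^3}{6g}+O\big((f-\xi)^4\big).
\end{equation}

\section{Steepest descent contours}\label{s4}

From now on $a=a(\xi)\in\cA$ and $s=n\xi$. We describe the upper half-plane only, and complete everything by reflection. We include $\xi=f$ as a limit. By \eqref{Xi0}, $u(z)$ is then $\Re(H(z)-fz)$ to the left of the strip, is constant in the strip, and is $\Re(H(z-1)-f\cdot(z-1))$ to its right.

\begin{lem}\label{three}
\leavevmode
\begin{enumerate}
\item[(a)] Let $z$ be on the left slit, $z\ne a$. If $\xi\ge\xi_*$, the outer value of $u(z)$ is smaller than the inner value. If $\xi<\xi_*$ and $z$ is not above $\cA^+$, it is larger.
\item[(b)] If $\alpha\le-k/2$ and $z=\alpha+iy$ with $0\le y<b$, then $u(z)>u(z+1)$.
\item[(c)] If $\xi\le\xi_*$ and $z\in[a,a+1)$, then $u(z)>u(z-j)$ for all $j\ge1$. If $\xi=\xi_*$, this also holds in the strip above height $b$.
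\end{enumerate}
\end{lem}

\begin{proof}
(a) Move the branch point vertically from $a$ up to $z$, where the two values coincide. Put $G=\log\frac{r_+^2-c^2}{r_-^2-c^2}$ at height $\Im z$. It decreases to $0$ along the way, because the interval $(r_-/c,r_+/c)$ shrinks as $c$ grows. By \eqref{dXi}, the outer value minus the inner value is
\[
-\frac1{2\pi}\int G\,dN=-\frac1{2\pi}\int N\,|dG| .
\]
Now apply Lemma \ref{arc}. The case $\xi=f$ follows by passing to the limit in this integral.

(b) Move the branch point vertically from $z$ up to $a$. The points $\spp(z)$ and $\spp(z+1)$ are mirror images in the imaginary axis, so the logarithms in \eqref{dXi} cancel. Hence $u(z)-u(z+1)=\int2\Re\spp(z+1)\,\xi_c\,dc$, and $\xi_c>0$ by \eqref{CR}.

(c) Put $v=z-j$ and move the branch point horizontally from $v$ to $a$. Let $v^*$ be the integer translate of $v$ that lies in the strip. The difference $u(v)-u(v^*)$ is continuous and starts at $0$. Its derivative is
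\[
\Re\big(\spp(v^*)-\spp(v)\big)\,N_c+\frac{N_\alpha}{2\pi}\log\Big|\frac{\spp(v)^2+c^2}{\spp(v^*)^2+c^2}\Big| .
\]
The logarithm is positive. Indeed, $\partial_z\log(\spp^2+c^2)=2\spp/(\spp^2+q^2)$ has real part of the sign of $\Re\spp$, so $|\spp^2+c^2|$ increases with the distance from the middle of the strip. By \eqref{order} and Lemma \ref{arc}, the derivative is negative.

If $\xi=\xi_*$, the function $u(v)-u(v^*)$ is harmonic in the quadrant $\Re v<\alpha$, $\Im v>b$. It is nonpositive on the two sides, by (a) and the case just proved. It tends to $-\infty$ at infinity by \eqref{norm}. So it is negative.
\end{proof}

We now piece together an exact function that should be close to $e^{n\Xi}$. Let
\[
\cS(z)=\sum_{j\ge0}(-1)^j\psi(z-j),\qquad \cC_\infty(z)=\cC(z)-\cS(z-1).
\]
The series converges because $t>n$. By \eqref{rec}, $\cC_\infty(z+1)=-\cC_\infty(z)$. Also $\cC_\infty=O(e^{-\pi|\Im z|})$.

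\begin{defn}
The \emph{lens} consists of the strip, the points below $\cA^+$ with $-k/2<\Re z\le\alpha$, and the points below $\cA^++1$ with $\Re z\ge\alpha+1$. Put $\cF(z)=\cC(z)$ in the lens, $\cF(z)=\psi(z)$ to its left, and $\cF(z)=\psi(z-1)$ to its right.

If $\xi<\xi_*$ we make two changes. We put $\cF=\cC_\infty$ in the strip above height $b$. We put $\cF=\cS$ in the \emph{lune}, which is the bounded region between $\cA$ and the left slit.

Finally, let $\nu=(\sz')^{-1/2}$ with $\nu(\infty)=1$, let $E=e^{n\Xi}$, and let
\[
R(p)=\frac{\cF(\sz(p))}{\nu(p)E(p)}.
\]
\end{defn}

The function $E$ is meromorphic, and its zeros and poles correspond to those of $W$. The lens contains $0$, and $\nu$ changes sign across $[ic,iq]$. So Proposition \ref{diffeq} shows that $R$ is piecewise holomorphic and bounded near $\pm ic$, and that
\begin{equation}\label{Rinf}
R(p)=1+\Big(\frac{Q'(s)}{Q(s)}+n\Phi'(\xi)\Big)\frac1p+O(p^{-2}).
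\end{equation}
Up to sign, the jump of $R$ over a point $z$ is $1/(\nu E)$ times the following.

\begin{enumerate}
\item On the left boundary of the lens: $\cC(z+1)=\psi(z+1)-\psi(z+2)+\dots\pm\cC(z+m)$. We stop at the first point $z+m$ in the lens.
\item On the right boundary of the lens: $\cC(z-1)$, expanded to the left in the same way. If $\xi<\xi_*$ and the expansion reaches the strip above height $b$, we continue it with $\cC(v)=\cC_\infty(v)+\cS(v-1)$ and $\cS(v)=\psi(v)-\cS(v-1)$. We stop if it reaches the lune.
\item For $\xi\ge\xi_*$, on the inner side of the slits: the value of $\cF$ on the outer side.
\item For $\xi<\xi_*$, on the outer side of the slits along the lune: the value of $\cF$ on the inner side.
\item For $\xi<\xi_*$, on $[a,a+1]$ and on the curved boundary of the lune: $\cS(z-1)=\psi(z-1)-\psi(z-2)+\cdots$.
\end{enumerate}

Thus every jump is a signed sum of values of $\cF$ at a \emph{list} of integer translates of $z$. We stop only at interior points, and when a point lands on a slit we list the expansions from both sides. The list of any nearby point then consists of points close to listed ones.

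\begin{prop}\label{gap}
Let $z\ne a,a+1$ be a point of one of these contours. Then $u(z')<u(z)$ for every $z'$ in its list.
\end{prop}

\begin{proof}
Lemma \ref{three} covers (3), (4), the segment in (5), and (1) when $\alpha\le-k/2$. In the other cases we fix $z$ and vary $\xi$. Since $N=0$, \eqref{dXi} and \eqref{order} give
\begin{equation}\label{mono}
\partial_\xi\big(u(v)-u(v+j)\big)=\Re\big(\spp(v+j)-\spp(v)\big)>0
\end{equation}
while neither point is on a slit. When the slits sweep across $v$ and $v+1$, the values $u(v)$ and $u(v+1)$ are exchanged. There are no other discontinuities.

\emph{Case} (1). If $z=a(\xi')$, start at $\xi=\xi'$, where $u(z)=u(z+1)$. If $z$ is on the vertical part of the boundary, start at $\alpha=-k/2$ and use Lemma \ref{three}(b). Now increase $\xi$. By \eqref{mono} the required differences increase, so we need only consider a moment when $\alpha=\Re z+j$ and $z+j$ ends the list. If $z+j$ is below $\cA^+$, it remains in the lens and nothing changes. Otherwise the list gains the point $z+j+1$. This point takes over the inner value previously held by $z+j$. The point $z+j$ receives the outer value, which is no larger by Lemma \ref{three}(a).

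\emph{Case} (2). For $\xi\ge\xi_*$ this is the mirror image of case (1), with $\xi$ decreasing. At $\xi=\xi_*$, Lemma \ref{three}(c) supplies the inequalities for the points beyond the strip.

As $\xi$ decreases further, the strip moves to the right and $b$ decreases. The differences still increase, and an exchange of two listed values is harmless. The list can grow in only two ways. First, it may end at a point $v+1$ of the lens when the slits sweep across $v$ and $v+1$. It then ends at $v$, which is in the lune. The point $v$ takes over the outer value, and $v+1$ receives the inner value, which is smaller by Lemma \ref{three}(a). Second, the list may end in the closed strip when $b$ reaches $\Im z$. The new inequalities are then given by Lemma \ref{three}(c).

\emph{The curved boundary in} (5). Let $z=a(\xi')$. We need $u(z)>u(z-j)$ for all $j\ge1$. If $\xi'\le\xi_*$, this holds at $\xi=\xi'$ by Lemma \ref{three}(c). If $\xi'>\xi_*$, it holds at the moment when the left slit returns to $z$, by case (2) for the point $z+1$. In both cases it persists by \eqref{mono}.
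\end{proof}

At real points these inequalities are statements about the meromorphic ratio of the two values of $E$, and they hold by continuity with a strict gap. By \eqref{norm}, $u(z-j)/j\to-\infty$ off the real axis, and the gap in (3) grows linearly with $\Im z$. It remains to adjust the contours near the branch point.

\subsection{A fixed $\xi<f$}\label{fixed}
Near $iq$ the map $z=\lambda(p)$ is two-to-one. Let $\iota$ exchange the two preimages. Since $Y'(iq)\ne0$,
\[
\Xi(p)=\Xi^{\rm e}(z)-\tfrac23\varsigma(p)^3,
\]
where $\Xi^{\rm e}$ is analytic and $\varsigma$ is a local coordinate with $\varsigma\circ\iota=-\varsigma$.

Three contours reach $iq$ with vanishing gap. They lie in $\{\Re\varsigma^3<0\}$, which consists of three sectors of opening $\pi/3$. Since $\sz''(iq)$ is negative imaginary, their directions in the $p$-plane are as follows.
\begin{itemize}
\item If $\alpha>-k/2$: $\vartheta+\pi/2$, $\vartheta$ and $-\pi/2$, for some $\vartheta\in(0,\pi/2)$.
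\item If $\alpha\le-k/2$ and $\xi\ge\xi_*$: $\pi$, $\vartheta$ and $-\pi/2$, for some $\vartheta\in(0,\pi/2]$.
\item If $\xi<\xi_*$: $\pi$, $\pi/2$ and $-\pi/4$.
\end{itemize}
Any two differ by at least $\pi/2$, so the contours lie in different sectors. Inside a small disc we deform them to the bisectors, moving the cut of $\nu$ with the last of them.

In the three regions between the bisectors, $\cF$ equals $\pm\cC(z)$, $\pm\cC(z+1)$ and $\pm\psi(z)$. For $\xi<\xi_*$ this holds up to a term $\pm\cS(z-1)$, which we discard inside the disc. Doing so creates a jump on the circle, with a positive gap by Lemma \ref{three}(c).

In the disc, each of the three functions is a signed sum of the values of $\cF$ at $p$ and $\iota p$. We therefore stop any list that enters the disc. If the disc is small, the gap of such a list stays positive. By compactness, the resulting contours also serve, after a small deformation, for all nearby $\xi$ and $\kappa$.

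\subsection{The limit $\xi\to f$}\label{near}
At $\xi=f$, the left boundary of the lens and the left slit both leave $\bar t$ vertically. On the first, $\Re(H(z)-fz)$ is larger than at $\bar t$, and on the second it is smaller. Within a small disc $|z-\bar t|\le\delta$ we deform them, keeping these inequalities, so that near $\bar t$ they are rays at angles $2\pi/3$ and $\pi/3$. As before, we stop any other list that enters this disc or its translate.

For small $c>0$ we keep these contours away from $\bar t$, where the gaps persist by \eqref{Xi0}. Put $\zeta=z-\alpha$. For $|\zeta|\le\delta$, let $p^+$ be the preimage of $z$ under $\lambda$ that corresponds to a point outside the strip, and let $p^-$ be the other one. The function $\Xi(p^+)-\Xi(p^-)$ changes sign across $[-ib,ib]$ and vanishes to order $3/2$ at its ends. Its quotient by $(\zeta^2+b^2)^{3/2}$ is thus analytic in the disc. Evaluating this quotient on $|\zeta|=\delta$ by \eqref{Xi0}, we get
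\begin{equation}\label{local}
\Xi(p^+)-\Xi(p^-)=(\zeta^2+b^2)^{3/2}\big(\tfrac g6+O(|\zeta|+c)\big).
\end{equation}
We replace the two rays by the arcs from $ib$ on which $\arg(\zeta^2+b^2)=\pm2\pi/3$. As right boundary of the lens we take the segment $[\bar a+1,a+1]$. By \eqref{local}, the gap on these three contours is at least a constant times $|\zeta^2+b^2|^{3/2}$.

\section{Asymptotic analysis: the Tracy--Widom window and the upper tail}\label{s5}

Write $s=n\xi=nf+\sigma n^{1/3}x$.

\begin{prop}\label{window}
Locally uniformly in $x$, we have $Q(s)\to F_2(x)$ and $\sigma n^{1/3}Q'(s)\to F_2'(x)$. If $x\to\infty$ and $x=o(n^{2/3})$, then $\sigma n^{1/3}Q'(s)\sim e^{-nI(\xi)}/(8\pi x)$.
\end{prop}

\begin{proof}
Let $x$ be bounded below, with $\xi\to f$. Take $z_\pm=z_\pm(\xi)$ if $x\ge1$, and $z_\pm=\bar t\pm1/(\sigma n^{1/3})$ otherwise. Put $d=z_+-z_-$.

Let $\gamma$ and $\Gamma$ be the two contours of Section \ref{near} at $\xi=f$, with their vertices moved to $z_-$ and $z_+$. Thus $\gamma$ is a loop around $0$ and $\Gamma$ is unbounded. By Proposition \ref{diffeq},
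\begin{equation}\label{cauchy}
1+\frac1{2\pi i}\oint_\gamma\frac{\cC(v+1)}{W(v)}\frac{dv}{z-v}
\end{equation}
equals $\rho(z)$ outside $\gamma$ and $\cC(z)/W(z)$ inside. Let $M$ be the supremum of these two functions on their regions, each enlarged by a distance $1/n$. Let $M_1=\sup_\Gamma|\rho|$.

For $v\in\gamma$ near $\bar t$, \eqref{defC} gives
\[
\cC(v+1)=\frac1{2\pi i}\int_\Gamma\frac{\pi\rho(w)W(w)}{\sin\pi(w-v)}\,dw .
\]
By Taylor's theorem, both $|W(w)/W(z_+)|$ and $|W(z_-)/W(v)|$ are at most $Ce^{-\delta_1n(dr^2+r^3)}$ on the rays, where $r$ is the distance to the vertex and $\delta_1>0$. On the rest of $\Gamma$ the first ratio is at most $e^{-\delta_1n(1+|\Im w|)}$.

On the rest of $\gamma$, and near it, expand $\cC(v+1)$ as in (1). A last term lying between $\Gamma$ and $\Gamma+1$ is bounded, using \eqref{defC}, by $Mn^C|W(z_+)|$. Proposition \ref{gap} at $\xi=f$ therefore gives $|\cC(v+1)/W(v)|\le Me^{-\delta_1n}$ there.

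Deforming $\gamma$ locally away from $z$ in \eqref{cauchy}, we get $M\le C(1+M_1)$. Hence, on $\Gamma$,
\begin{equation}\label{inteq}
\rho(z)=1+\frac1{(2\pi i)^2}\int_\gamma\int_\Gamma\frac{W(w)}{W(v)}\frac{\pi\rho(w)\,dw\,dv}{(z-v)\sin\pi(w-v)}+O\big((1+M_1)e^{-\delta_1n}\big),
\end{equation}
where $v$ now runs over the rays only. The coefficient $Q'/Q$ is the same double integral without the factor $1/(z-v)$, with the same error.

Let $x$ converge, and rescale around $\bar t$ by $\sigma n^{1/3}$. By dominated convergence, the operator in \eqref{inteq} tends to the one with $W(w)=e^{w^3/3-xw}$ and with $1/(w-v)$ in place of $\pi/\sin\pi(w-v)$. Put $y(r)=\frac1{2\pi i}\int_\Gamma e^{w^3/3-rw}\rho(w)\,dw$, and write $1/(w-v)$ and $1/(z-v)$ as Laplace integrals. The limiting equation becomes
\[
y=\Ai+K_{\Ai}\,y\quad\text{on }L^2(x,\infty),
\]
where $K_{\Ai}$ is the Airy kernel. Since $\det(1-K_{\Ai})=F_2(x)>0$, the homogeneous equation has only the zero solution.

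It follows that $M_1$ is bounded. Otherwise, by Montel's theorem, a subsequence of $\rho/M_1$ would converge to a homogeneous solution, hence to $0$, and \eqref{inteq} would give $\sup_\Gamma|\rho|/M_1\to0$. So $\rho$ converges to the unique solution, and by \cite{TW},
\[
\sigma n^{1/3}\,\frac{Q'(s)}{Q(s)}\to\big\langle\Ai,(1-K_{\Ai})^{-1}\Ai\big\rangle=\frac{F_2'(x)}{F_2(x)} .
\]

If $x\to\infty$, the operator in \eqref{inteq} has norm $O(e^{-nI(\xi)})$, so $\rho=1+o(1)$ on $\Gamma$. Laplace's method, with $H''(z_\pm)\sim\pm gd/2$, gives
\[
\frac{Q'(s)}{Q(s)}\sim\frac{e^{-nI(\xi)}}{\pi ngd^2}\sim\frac{e^{-nI(\xi)}}{8\pi x\,\sigma n^{1/3}} .
\]
Take $s_1=nf+n^{1/2}$. The last formula gives $Q'(s_1)\le\frac12Q'(s_1-n^{1/3})$ and $n^{1/3}Q'(s_1)\to0$. By Lemma \ref{lc}, $Q(s_1)\to1$. Integrating $Q'/Q$ from $s$ to $s_1$ completes the proof.
\end{proof}

\section{Asymptotic analysis: the lower tail}\label{s6}

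With the notation of Section \ref{fixed}, define
\begin{equation}\label{defbeta}
\varrho=\frac{(\sqrt\varsigma\,\nu)\circ\iota}{\sqrt\varsigma\,\nu},\qquad J=\frac1{\varsigma^3}\Big(\frac1{48}-\frac\varrho8\Big),\qquad \beta(\xi)=2\Re\operatorname*{Res}_{p=iq}J .
\end{equation}
Note that $\sqrt\varsigma\,\nu$ is holomorphic and nonzero at $iq$, and that $\beta$ is continuous on $\xi<f$.

\begin{prop}\label{lower}
Let $\xi<f$ be bounded below, and let $\Lambda=nq^3$ be larger than a suitable constant. Then, uniformly,
\[
\frac{Q'(s)}{Q(s)}=-n\Phi'(\xi)+\frac{\beta(\xi)}n+O(q\Lambda^{-2}).
\]
Moreover $\beta(\xi)=\frac1{8(f-\xi)}+O((f-\xi)^{-1/2})$ as $\xi\to f$.
\end{prop}

\begin{proof}
We use the contours of Section \ref{near} for $\xi$ near $f$, and those of Section \ref{fixed} otherwise.

\emph{Step 1: the branch point.} Let $U$ be a small $\iota$-invariant neighborhood of $iq$, of diameter comparable to $q$. By \eqref{local}, $\varsigma/q$ is a local coordinate in the variable $p/q$, uniformly as $\xi\to f$. Put $w=n^{2/3}\varsigma^2$.

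The three functions $\mathrm A_l(w)=e^{2\pi il/3}\Ai(e^{2\pi il/3}w)$ sum to zero, and so do $\cC(z)$, $\cC(z+1)$ and $-\psi(z)$. Label the latter so that $\mathrm A_l$ is recessive in the middle of the region where $\cF$ is $\pm$ the $l$th function. The Wronskian of two of the $\mathrm A_l$ is a nonzero constant. Hence there are analytic functions $a_0(z),a_1(z)$ such that the $l$th function equals $e^{n\Xi^{\rm e}}(a_0\mathrm A_l+a_1\mathrm A_l')$ for each $l$. Define
\[
R_0=\pm\frac{a_0-n^{1/3}\varsigma\,a_1}{2\sqrt\pi\,n^{1/6}\sqrt\varsigma\,\nu},
\]
which is holomorphic in $U$.

The expansions of $\Ai$ and $\Ai'$ have first corrections $-\frac5{48}w^{-3/2}$ and $\frac7{48}w^{-3/2}$. On the outer half of $U$, where $|w|^{3/2}\asymp\Lambda$, they give
\begin{equation}\label{match}
R=R_0+\frac1{n\varsigma^3}\Big(\frac{R_0}{48}-\frac{\varrho\,R_0\circ\iota}8\Big)+O\big(\Lambda^{-2}\sup|R_0|\big).
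\end{equation}
One choice of sign serves for all three regions, because across a bisector both $\cF/\nu$ and the Airy functions jump only by recessive terms.

\emph{Step 2: an a priori bound.} Let $d(p)$ be the distance from $p$ to $\{\pm ic\}$. Outside the inner halves of $U$ and $\bar U$, continue each piece of $R$ analytically across the contours, by a small multiple of $d(p)$. Together with $R_0$ and its reflection, this gives holomorphic functions $R_i$ on an open cover of $\mathbb C\setminus\{\pm ic\}$. There is a subordinate partition of unity $\pi_i$ with $|\nabla\pi_i|\le C/d(p)$. Let $M=\sup_i\sup|R_i|$, which is finite.

Each value of $\cF$ in a list is at most $M|\nu E|$. If the listed point is in $U$, Step 1 gives the bound $Mn^C\max(|E|,|E\circ\iota|)$ instead. By \eqref{match} and Section \ref{s4}, on overlaps we have $|R_i-R_j|\le M\eta$, where
\[
\eta=\begin{cases}C/\Lambda&\text{in }U\text{ and }\bar U,\\
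C(r/q)\,e^{-\delta_1nr^3},\quad r=|\zeta|+q,&\text{on the three contours following }\eqref{local},\\
e^{-\delta_1n(1+|\Im z|)}&\text{elsewhere.}\end{cases}
\]
The factor $r/q$ bounds the ratio of the two values of $\nu$. In the last line that ratio is at most $Ce^{\pi|\Im z|}/q$. It is absorbed by the exponential, since $q\ge n^{-1/3}$.

Put $\tilde R=\sum\pi_iR_i$. Then $|\bar\partial\tilde R|\le CM\eta/d$, and
\[
\tilde R(p)=1+\frac1\pi\int\frac{\bar\partial\tilde R(p')}{p-p'}\,dA(p').
\]
The shell $2^j\le d<2^{j+1}$ contributes at most $CM\sup\eta$ to this integral, and at most $CM2^j\sup\eta$ to its coefficient of $1/p$. Summing over the shells gives $|R_i-1|\le CM/\Lambda$. For large $\Lambda$ it follows that $M\le2$ and $R_i=1+O(1/\Lambda)$.

\emph{Step 3: the first correction.} Now \eqref{match} reads $R=R_0+J/n+O(\Lambda^{-2})$. Let $\Pi$ be the sum of the principal parts of $J$ at $iq$ and of its reflection at $-iq$. Apply the integral formula of Step 2 to the functions $R_i-\Pi/n$, using the holomorphic function $R_0-(\Pi-J)/n$ in $U$. The mismatch in $U$ is now $O(\Lambda^{-2})$, and the other mismatches are unchanged. So the coefficient of $1/p$ in $R$ is $\beta/n+O(q\Lambda^{-2})$. With \eqref{Rinf}, this proves the first claim.

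As $\xi\to f$, put $p=iqe^y$. Up to relative errors $O(q)$ on a small fixed circle around $y=0$, we have $\zeta=p-q^2/p$, $\iota p=-q^2/p$ and $\varrho=e^{-y}$. By \eqref{local}, also $\varsigma^3=-\frac g8(p+q^2/p)^3$. Hence
\[
J\,dp=\frac{1+O(q)}{gq^2}\,\Big(\frac{e^y}{48}-\frac18\Big)\frac{dy}{\sinh^3y},
\]
which has residue $(1+O(q))/(16gq^2)$. Finally, $gq^2=(f-\xi)(1+O(c))$ by Lemma \ref{arc}.
\end{proof}

Define
\begin{equation}\label{defB}
B(\xi)=\int_f^\xi\Big(\beta(y)-\frac1{8(f-y)}\Big)dy .
\end{equation}
We use the following known asymptotics \cite{TW,DIK,BBD}:
\begin{equation}\label{TWtails}
\begin{aligned}
F_2(x)&\sim\tau|x|^{-1/8}e^{-|x|^3/12},& F_2'(x)&\sim\tfrac14x^2F_2(x)&&(x\to-\infty),\\
1-F_2(x)&\sim\frac{e^{-4x^{3/2}/3}}{16\pi x^{3/2}},& F_2'(x)&\sim2\sqrt x\,(1-F_2(x))&&(x\to+\infty).
\end{aligned}
\end{equation}

Integrate Proposition \ref{lower} between $x$ and a large negative constant $x_0$. Since $q^2\asymp f-\xi$, the error term integrates to $O(|x_0|^{-3/2})$. At $x_0$ use Proposition \ref{window} and \eqref{Phiexp}. Then let $x_0\to-\infty$ and use \eqref{TWtails}. We obtain, for $x\to-\infty$ with $\xi$ bounded below,
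\begin{equation}\label{Qlow}
Q(s)\sim\tau|x|^{-1/8}e^{-n^2\Phi(\xi)+B(\xi)},\qquad Q'(s)\sim-n\Phi'(\xi)\,Q(s).
\end{equation}

\section{From the Laplace transform to the density: proofs of Theorems \ref{main} and \ref{tails}}\label{s7}

\begin{lem}\label{deconv}
Let $s\in\mathbb R$, $\ell>-1/2$ and $v>0$ depend on $n$, with $\Psi'(1+\ell)/v^2\to0$. Suppose that
\[
e^{-\ell vr}\,Q'(s+vr)/Q'(s)\to\omega(r)\qquad(r\in\mathbb R),
\]
where $\omega$ is positive and integrable. Then, locally uniformly in $r$,
\[
\varphi\big(s+\Psi(1+\ell)+vr\big)\sim\frac{e^{\ell\Psi(1+\ell)}}{\Gamma(1+\ell)}\,Q'(s)\,e^{\ell vr}\omega(r).
\]
\end{lem}

\begin{proof}
Tilt the laws of $\log Z$ and $\mathcal G$ by $e^{-\ell y}$. They remain independent and log-concave. The tilted $\mathcal G$ has normalizing constant $\Gamma(1+\ell)$, mean $-\Psi(1+\ell)$ and variance $\Psi'(1+\ell)$.

Log-concavity turns the assumed pointwise convergence into convergence in $L^1$. So the tilted sum, centered at $s$ and divided by $v$, converges in law to the density $\omega/\int\omega$. The variance of the tilted $\mathcal G$ is $o(v^2)$. Hence the tilted $\log Z$, centered at $s+\Psi(1+\ell)$ and divided by $v$, has the same limit.

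Log-concave densities that converge in law to a continuous density converge uniformly \cite[Proposition 2]{CS}. Comparing the two tilted densities gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
(a) Put $\ell_s=-n\Phi'(s/n)$. By continuity we can choose $s=n\xi+O(\log n)$ such that $s+D=n\xi$, where $D=\Psi(1+\ell_s)$. Let $v=\Phi''(s/n)^{-1/2}$. Along subsequences either $v\to\infty$ or $\ell_s\to\infty$, so $\Psi'(1+\ell_s)/v^2\to0$. By \eqref{Qlow}, Lemma \ref{deconv} applies with $\omega(r)=e^{-r^2/2}$. It gives
\[
\varphi(n\xi)\sim\ell_s\,Q(s)\,\frac{e^{\ell_sD}}{\Gamma(1+\ell_s)} .
\]
Since $\ell_sv\asymp|x|^{3/2}\to\infty$, it also gives $\varphi(n\xi+r/\ell_s)/\varphi(n\xi)\to e^r$. By log-concavity, $\PP(\log Z\le n\xi)\sim\varphi(n\xi)/\ell_s$.

It remains to expand around $\xi$. We have $\ell_s=\ell+\Phi''(\xi)D+O(D^2/n)\sim\ell$, and
\begin{align*}
n^2\Phi(s/n)&=n^2\Phi(\xi)+\ell D+\tfrac12\Phi''(\xi)D^2+o(1),\\
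\ell_sD-\log\Gamma(1+\ell_s)&=\ell D-\log\Gamma(1+\ell)+o(1),\\
\Phi''(\xi)D^2&=\Phi''(\xi)\log^2(1+\ell)+o(1).
\end{align*}
The last two lines use again that $\Phi''(\xi)\to0$ or $\ell\to\infty$. Substituting into \eqref{Qlow} proves (a).

(b) Use Proposition \ref{window} and Lemma \ref{deconv} with $s=n\xi$, $\ell=-I'(\xi)$, $v=(n/I''(\xi))^{1/2}$ and $\omega(r)=e^{-r^2/2}$. Here $\ell\to0$ and $v\to\infty$, so $\varphi(n\xi)\sim Q'(n\xi)$. Also $|\ell|v\asymp x^{3/4}\to\infty$, so as before $\PP(\log Z>n\xi)\sim\varphi(n\xi)/I'(\xi)$. Finally, $I'(\xi)\sim2\sqrt x/(\sigma n^{1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to consider sequences along which $x$ converges or tends to $\pm\infty$. In the first case, apply Proposition \ref{window} and Lemma \ref{deconv} with $\ell=0$ and $v=\sigma n^{1/3}$.

Let $x\to-\infty$ with $|x|=O(n^{1/6})$. By \eqref{Phiexp},
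\[
\ell=\frac{x^2}{4\sigma n^{1/3}}+o(1),\qquad n^2\Phi(\xi)=\frac{|x|^3}{12}+A\ell^2+o(1)
\]
for a constant $A$. By Theorem \ref{tails}(a) and \eqref{TWtails}, the first two ratios are asymptotic to
\[
e^{-A\ell^2}/\Gamma(1+\ell).
\]
This tends to $1$ if $x=o(n^{1/6})$. It differs from $1$ for small $\ell>0$, because $\Gamma'(1)\ne0$.

Let $x\to+\infty$ with $x=O(n^{4/15})$. Write $H_j=H^{(j)}(\bar t)$ and $r=\sqrt{2(\xi-f)/g}$. Inverting the Taylor series of $H'$ gives
\[
I'(\xi)=2r+\frac{5H_4^2-3gH_5}{36g^2}\,r^3+O(r^5).
\]
So $nI(\xi)=\frac43x^{3/2}+A'x^{5/2}n^{-2/3}+o(1)$, where $A'$ has the sign of $5H_4^2-3gH_5$. By Theorem \ref{tails}(b), the first and third ratios are asymptotic to $\exp(-A'x^{5/2}n^{-2/3})$.

It remains to show that $A'>0$. Let $\mathsf m(r)$ be the integrand of \eqref{Hpp} at $z=\bar t$, and put $\mathsf M(r)=\int_0^r\mathsf m=-\int_r^\infty\mathsf m$. The function $|\mathsf m|$ is log-concave on each side of its only sign change. Hence so is $\mathsf M$, and since $\mathsf M$ is $C^1$, it is log-concave on $(0,\infty)$. Its moments $\mu_j$ therefore satisfy the classical inequality $\mu_0\mu_2\le2\mu_1^2$. Integration by parts gives $g=\mu_0$, $H_4=-2\mu_1$ and $H_5=3\mu_2$. Thus $5H_4^2-3gH_5=20\mu_1^2-9\mu_0\mu_2>0$.
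\end{proof}

\end{document}
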